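\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Av}{\operatorname{Av}}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Co}{Corollary}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}
\newtheorem*{Quest}{Question}

\title[Smooth linearizability of integrable systems]{Smooth linearizability of integrable systems at nondegenerate singular points}
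\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zung conjectured that a smooth integrable dynamical system, Hamiltonian or not, is geometrically linearizable at each of its nondegenerate singular points. We prove this conjecture for systems of every type and singular points of every rank, with no hyperbolicity assumption. As corollaries, the elliptic part of the linearized system integrates to a smooth torus action, and every formal first integral is the Taylor series of a smooth one. The proof constructs a torus action near a compact set, averages over it, and transports the result along trajectories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_n$ be commuting vector fields on a manifold $M$ of dimension $n+q$. All data are smooth, meaning $C^\infty$. A \concept{first integral} is a function annihilated by every $X_i$. If the $X_i$ are independent almost everywhere and have first integrals $F_1,\dots,F_q$ such that
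\[
\omega:=dF_1\wedge\dots\wedge dF_q
\]
is nonzero almost everywhere, one speaks of an \concept{integrable system of type $(n,q)$} \cite{bogoyavlenskij,zung2015}. No symplectic structure is involved. Liouville integrable Hamiltonian systems are examples with $q=n$.

Two commuting families $(X_i)$ and $(Y_j)$ are \concept{geometrically equivalent} if
\begin{equation}\label{eq:equiv}
X_i=\sum_j f_{ij}Y_j
\end{equation}
for an everywhere invertible matrix $f=(f_{ij})$ of first integrals. Equivalent families have the same orbits, with the same affine structures. Only their frequencies differ, and frequencies must be allowed to vary if a system such as the pendulum is to have a linear model.

\begin{Quest}
Is every smooth integrable system, near a nondegenerate singular point, geometrically equivalent in suitable coordinates to the product of a linear system and a constant one?
\end{Quest}

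Zung \cite{zung2015} introduced the relevant notion of nondegeneracy, which we recall in \S\ref{sec:results}. He proved the analytic version of this statement and conjectured the smooth one. We prove his conjecture (Theorem~\ref{th:main}).

\subsection{Related work}

The Hamiltonian prototype is due to Vey \cite{vey} in the analytic case and to Eliasson \cite{eliasson} in the smooth case; see also \cite{mirandazung,vungoc,chaperon2013}. These theorems normalize the symplectic form as well. They start from first integrals with nondegenerate quadratic parts. In Zung's setting the first integrals may vanish to arbitrarily high order along whole submanifolds.

The analytic theorem of \cite{zung2015} rests on the torus actions constructed by complex analysis in \cite{zung2002}. Three cases of the smooth conjecture are known to us. Zung treated type $(n,0)$ in \cite{zung2015} and proved an orbital linearization theorem for type $(1,q)$ in \cite{zung2017}. Jiang \cite{jiang} treated weakly hyperbolic systems, using Chaperon's extension \cite{chaperon1986} of the Sternberg--Chen theorem \cite{sternberg,chen} to abelian actions. Weak hyperbolicity makes an action determined by its Taylor series. Such determinacy fails for general actions with centers or zero eigenvalues, so the first integrals have to be used beyond the formal level.

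Our strategy has a parallel in a different problem. Kvalheim and Arathoon \cite{ka} characterized the flows on compact spaces, and on basins of compact attractors, that embed in linear flows. Their key idea is that the non-decaying part of the dynamics must come from a torus action. Given that action, compact group theory linearizes this part, and a Lyapunov function lets one extend the construction along trajectories (as in \cite{lanmezic}). Our proof resembles this scheme, although we do not invoke their theorems. That a smooth torus action should be the first step toward the conjecture was already proposed in \cite{zung2015}. We also borrow minimal vectors and the gradient flow of the squared moment map from invariant theory \cite{kempfness,kirwan}, and Euler-like vector fields from \cite{blm}.

\subsection{Illustration of results}

Take two commuting vector fields on $\C\times\R^2\times\R\ni(\zeta,x_1,x_2,z)$ that vanish at the origin. Suppose that their linear parts are the rotation of $\zeta$ and the saddle $x_1\partial_{x_1}-x_2\partial_{x_2}$. Suppose also that they have first integrals whose lowest order terms are
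\[
|\zeta|^2,\qquad |\zeta|^2x_1x_2,\qquad |\zeta|^2x_1x_2z .
\]
This system has type $(2,3)$ and is not weakly hyperbolic. Theorem~\ref{th:main} says that, in suitable coordinates, both fields are combinations of the rotation and the saddle with first integrals as coefficients.

Two things could go wrong without affecting any Taylor series. The fields might drift along the $z$-axis, where all three leading terms vanish. Or the orbits that formally close up around $\zeta=0$ might spiral. Propositions~\ref{prop:formal} and~\ref{prop:return} exclude these possibilities.

Since saddles are allowed, there is no attractor as in \cite{ka}, but there is an analogue. After blowing up the fixed manifold, we find a compact set $K$ and a vector field tangent to the orbits. Each trajectory of this field is either trapped near $K$ or approaches the exceptional hypersurface exponentially fast. Near $K$ we build a torus action and use it to glue local solutions supplied by induction. The trajectories carry the glued solution everywhere else.

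Statements and examples are collected in \S\ref{sec:results}, proofs in \S\ref{sec:proofs}, and final comments in \S\ref{sec:conclusion}.

\section{Results and examples}\label{sec:results}

An object is \concept{flat} at a point if its Taylor series there is zero, and flat along a set if it is flat at each point of the set. For $c\in\R^n$, let $\Phi^c$ be the time-one map of $\sum c_iX_i$. We put $\omega=1$ if $q=0$, and $\N=\{0,1,\dots\}$.

Fix $o\in M$. Let $k$ be the dimension of the span of the $X_i(o)$, and call $p=n-k$ the \concept{corank} of $o$. The constant combinations of the $X_i$ that vanish at $o$ form a space of dimension $p$. Their linear parts act on
\[
V=T_oM/\operatorname{span}\{X_i(o)\},\qquad m:=\dim V=p+q.
\]
We call $o$ \concept{semisimple} if this action is faithful and by semisimple endomorphisms. We then write $\fg\subset\operatorname{End}(V)$ for its image. Let $Y_1,\dots,Y_p$ be a basis of $\fg$, viewed as linear vector fields, and put $Y_{p+l}=\partial/\partial t_l$ on $\R^k\times V$. The family $(X_i)$ is \concept{geometrically linearizable} at $o$ if it is geometrically equivalent to $(Y_j)$ in some coordinates $(t,y)\in\R^k\times V$ centered at $o$.

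A semisimple point $o$ is \concept{nondegenerate} if there are first integrals $F_1,\dots,F_q$ near $o$ whose Taylor series are functionally independent, that is, for which $\omega$ is not flat at $o$. These are the conditions imposed in \cite{zung2015}. There they are expressed through the lowest order terms of the first integrals, by means of Ziglin's lemma.

Choose complex-valued linear coordinates $y_1,\dots,y_m$ on $V$ that diagonalize $\fg$ and are permuted by conjugation: $\overline{y_\nu}=y_{\bar\nu}$. The diagonal endomorphisms of $V$ form the real vector space
\[
\fd=\{\ell\in\C^m:\ell_{\bar\nu}=\overline{\ell_\nu}\}\supset\fg .
\]
The $\fg$-invariant monomials $y^\alpha$ are indexed by the finitely generated monoid
\[
\cR=\{\alpha\in\N^m:\alpha\cdot\ell=0\text{ for all }\ell\in\fg\}.
\]
Its span has dimension at most $q$. We call $\fg$ \concept{integrable} if equality holds, that is, if $\fg$ has $q$ independent polynomial invariants. In that case
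\begin{equation}\label{eq:g}
\fg=\{\ell\in\fd:\alpha\cdot\ell=0\text{ for all }\alpha\in\cR\}.
\end{equation}
These equations have integer coefficients. Hence $\fg=\fa\oplus\ft$, where $\fa$ has real eigenvalues, $\ft$ has imaginary eigenvalues, and $\exp\ft$ is a compact torus. Finally, write $V=V_0\oplus V_1$ and $y=(z,x)$, where $V_0$ is the common kernel of $\fg$ and $V_1$ is its invariant complement.

\subsection{The linearization theorem}

\begin{Th}\label{th:main}
Let $o$ be a semisimple point of a family of commuting smooth vector fields. Then $o$ is nondegenerate if and only if $\fg$ is integrable and the family is geometrically linearizable at $o$.
\end{Th}

The ``if'' direction is immediate, since the invariant polynomials are first integrals. The ``only if'' direction is Zung's conjecture. The next two statements are read off from the linear model. For the second, write an invariant formal series as a series in finitely many invariant polynomials and apply Borel's lemma.

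\begin{Co}\label{co:torus}
Let $o$ be a nondegenerate common zero of the $X_i$. Then the torus $\exp\ft$ acts smoothly and effectively near $o$, preserving the $X_i$ and all germs of first integrals. If all eigenvalues of $\fg$ are imaginary, then $(X_i)$ is geometrically equivalent to a family of generators of this action.
\end{Co}

\begin{Co}\label{co:integrals}
At a nondegenerate point, every formal first integral is the Taylor series of a smooth first integral.
\end{Co}

\begin{Ex}
At a fixed point of a Liouville integrable system that is nondegenerate in the sense of \cite{eliasson}, the quadratic parts of the Hamiltonians span a Cartan subalgebra of $\mathfrak{sp}(2n,\R)$. Such a point is nondegenerate in our sense. Theorem~\ref{th:main} thus recovers the known smooth linearization of the singular Lagrangian foliation, by one argument for all combinations of elliptic, hyperbolic and focus-focus blocks. It says nothing about the symplectic form.
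\end{Ex}

\begin{Ex}\label{ex:flat}
It is not enough that $\omega\neq0$ almost everywhere. The planar field $X=x_1\partial_{x_1}-x_2(1+x_1x_2)\partial_{x_2}$ has, near the origin, the smooth first integral
\[
F=\exp\big(-(1/(x_1x_2)-\log|x_1|)^2\big).
\]
It is flat along the axes and regular elsewhere. On the other hand, a formal first integral of $X$ is a series in $u=x_1x_2$, and $Xu=-u^2$ forces it to be constant. So $X$ is not geometrically linearizable.
\end{Ex}

\subsection{Two rigidity statements}

The first integrals enter the proof of Theorem~\ref{th:main} only through the next two propositions. The first extends Zung's formal normal form \cite{zung2015} from the point $o$ to a whole submanifold. In particular, it shows that the formal manifold of singular points is an actual one.

\begin{Prop}\label{prop:formal}
Let $o$ be nondegenerate. Then $\fg$ is integrable. After a constant linear change of the $X_i$, there are coordinates $(t,z,x)\in\R^k\times V_0\times V_1$ centered at $o$ in which the $X_i$ are independent of $t$ and
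\[
X_i-\sum_jf_{ij}Y_j\quad\text{is flat along }\{x=0\},
\]
where the $f_{ij}$ are smooth functions annihilated by all the $Y_j$, and $f(o)=I$.
\end{Prop}

The second will be applied to return maps.

\begin{Prop}\label{prop:return}
Let $o$ be nondegenerate, with first integrals $F_j$ as in the definition, and assume that $(X_i)$ is geometrically linearizable at $o$. Let $\varphi$ be a germ of diffeomorphism at $o$ that preserves every $X_i$ and every $F_j$, with $\varphi-\id$ flat at $o$. Then
\[
\varphi(v)=\Phi^{\sigma(v)}(v)
\]
near $o$, where $\sigma$ is a smooth $\R^n$-valued first integral that is flat wherever $\varphi-\id$ is flat.
\end{Prop}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Polynomial functions and vector fields on $V$ decompose into weight vectors for $\fg$. We call those of weight zero \concept{resonant}, and sums of weight vectors of nonzero weight \concept{nonresonant}. The fields $Y_1,\dots,Y_p$ are independent wherever all $y_\nu\ne0$. Therefore
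\begin{equation}\label{eq:dependent}
dG_0\wedge\dots\wedge dG_q=0\quad\text{for resonant polynomials or formal series }G_j.
\end{equation}
We will combine this with the identity
\begin{equation}\label{eq:contract}
\iota_X(dG\wedge\omega)=(XG)\,\omega,
\end{equation}
valid whenever $X$ annihilates the $F_j$. An index $\nu$ is \concept{active} if $\alpha_\nu>0$ for some $\alpha\in\cR$.

The following division lemma is essentially that of \cite{zung2015}.

\begin{Lem}\label{lem:division}
Let $\fg$ be integrable. A resonant polynomial vector field $R$ that annihilates all $y^\alpha$, $\alpha\in\cR$, equals $\sum_{j\le p} f_jY_j$ for unique resonant polynomials $f_j$.
\end{Lem}

\begin{proof}
Write $R=\sum\rho_\nu y_\nu\partial_{y_\nu}$. Each $\rho_\nu$ is an invariant Laurent polynomial in which only $y_\nu$ can have a negative exponent. The hypothesis says that $\alpha\cdot\rho=0$ for $\alpha\in\cR$, so $\rho$ takes values in $\fg\otimes\C$. It remains to exclude poles. If $\nu$ is active, one of these relations expresses $\rho_\nu$ through the other components, so $\rho_\nu$ has no pole in $y_\nu$. If $\nu$ is inactive, no invariant Laurent monomial involves $y_\nu$, since its exponent lies in the span of $\cR$.
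\end{proof}

\begin{Lem}\label{lem:size}
Let $J$ and $h$ be smooth vector-valued germs at the origin of a Euclidean space, where $J$ vanishes to finite order $d\geq0$.
\begin{enumerate}
\item There is $c>0$ such that $\max|J|\ge c\delta^d$ on each closed ball of radius $\delta$ contained in a small neighborhood of $0$.
\item Suppose that $h$ is flat at $0$ and that $\lambda=\lambda(s):=\max_{|v|\le s}|h(v)|$ is positive for all $s>0$. Let $\varepsilon>0$. For each small $s$ there is $v$ with $|v|\le s$, $|h(v)|\ge\lambda/2$ and $|J(v)|\ge\lambda^\varepsilon$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Some $d$th directional derivative of a component of $J$ is bounded away from zero. Apply the mean value theorem to a $d$th finite difference in that direction.

(2) Put $\delta=\lambda^{\varepsilon/(d+1)}$ and fix $N\geq (d+1)/\varepsilon$, so that $\delta^N\le\lambda$. By flatness, $\delta\le s$ for small $s$. Each point of the ball of radius $s$ lies in a sub-ball of radius $\delta$. On that sub-ball, compare $h$ with its Taylor polynomial of degree $N$. Equivalence of norms on polynomials gives $|dh|\le C(\lambda+\delta^N)/\delta\le2C\lambda/\delta$. Hence $|h|\ge\lambda/2$ on some sub-ball of radius $c'\delta$. By (1), this sub-ball contains a point where $|J|\ge c''\delta^d\ge\lambda^\varepsilon$.
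\end{proof}

\subsection{The normal form along the fixed manifold}

\begin{proof}[Proof of Proposition~\ref{prop:formal}]
After a constant linear change and a simultaneous rectification, we have $X_{p+l}=\partial_{t_l}$ and
\[
X_i=X_i'+\sum_lb_{il}\,\partial_{t_l}\qquad(i\le p).
\]
Here the $X_i'$ are commuting fields on $V$ that vanish at $0$ with linear parts $Y_i$. The functions $b_{il}$ and $F=(F_j)$ depend only on $y$, and $b_{il}(0)=0$. Let $d$ be the order of $\omega$ at $0$. Fix $N\ge d+2$ such that $N-d$ exceeds the degrees of a finite set of generators of $\cR$. We write $j^e$ for the Taylor polynomial of degree $e$ at $0$.

\emph{Step 1: a family of finite order normal forms.}
Choose $Y\in\fg$ such that $\alpha\cdot Y\ne0$ for every $\alpha\in\Z^m$ that does not annihilate $\fg$. This excludes countably many proper subspaces. Let $X'$ be the combination of the $X_i'$ with linear part $Y$. By the Poincar\'e--Dulac theorem we may assume that $j^NX'$ is resonant.

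Let $\mathcal P$ be the space of real nonresonant polynomial vector fields of degree at most $N$, constant terms included. For small $a\in V_0$ and $P\in\mathcal P$, put $\Psi(y)=a+y+P(y)$. The nonresonant part of $j^N(\Psi^*X')$ is a smooth $\mathcal P$-valued function of $(a,P)$ that vanishes at $(0,0)$. Its derivative in $P$ there is the nonresonant part of $j^N[P,X']$. This map is triangular with respect to degree, with invertible diagonal blocks $[\,\cdot\,,Y]$.

The implicit function theorem now gives charts $\Psi_a$, smooth in $a$, with $\Psi_0=\id$ and with $R:=j^N(\Psi_a^*X')$ resonant. Their centers $\Psi_a(0)\in a+V_1$ form a graph $S$ over a neighborhood of $0$ in $V_0$. Write $X^a,X_i^a,F^a,\omega^a$ for the pullbacks of $X',X_i',F,\omega$ by $\Psi_a$. Constants below are independent of $a$.

\emph{Step 2: $X'$ vanishes on $S$.}
Let $h=X^a(0)$. It lies in $V_0$ and tends to $0$ with $a$. Let $Q$ be the nonresonant part of $j^{N+1}F^a$. Since $X^aF^a=0$ and $R$ preserves weights, $j^N(RQ)=0$. Thus
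\[
j^e\big((R-h)Q\big)=-j^e(\partial_hQ)\qquad(e\le N).
\]
The field $R-h$ vanishes at $0$ and is close to $j^NX'$. It therefore acts on nonresonant $e$-jets with a uniformly bounded inverse. We get $|j^eQ|\le C|h|\,|j^{e+1}Q|$, and by iteration
\begin{equation}\label{eq:Q}
|j^eQ|\le C|h|^{N+1-e}\qquad(e\le N).
\end{equation}

Suppose $h\ne0$. On the ball $|y|\le|h|$, \eqref{eq:Q} shows that $dF^a$ differs by $O(|h|^N)$ from the differential of a resonant polynomial map. By \eqref{eq:dependent} and \eqref{eq:contract}, $(X^az_l)\,\omega^a=O(|h|^N)$ there for each coordinate $z_l$ of $V_0$. On a smaller ball $|y|\le c|h|$ we have $|X^az_l|\ge c|h|$ for some $l$. Lemma~\ref{lem:size}(1) gives a point of this ball where $|\omega^a|\ge c'|h|^d$. Hence $|h|^{d+1}\le C|h|^N$, which is impossible for small $a$. So $h=0$.

\emph{Step 3: the linear parts along $S$.}
Now \eqref{eq:Q} says that $j^NF^a$ is resonant. Since $N>d$, its $q$ components have generically independent differentials. So $\fg$ is integrable.

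For a resonant polynomial $G$, \eqref{eq:dependent} and \eqref{eq:contract} give $(X_i^aG)\,\omega^a=O(|y|^N)$. The order of $\omega^a$ at $0$ is at most $d$, so
\begin{equation}\label{eq:XG}
X_i^aG=O(|y|^{N-d}).
\end{equation}
Taking $G=z_l$ shows that $X_i^a(0)\in V_1$. The relation $[X^a,X_i^a]=0$ shows that $DX^a(0)$ annihilates $X_i^a(0)$. But $DX^a(0)$ is close to $Y$ and hence injective on $V_1$, so $X_i^a(0)=0$.

The linear part $A_i(a)$ of $X_i^a$ commutes with $DX^a(0)$, which is resonant and close to $Y$. Therefore $A_i(a)$ is resonant. By \eqref{eq:XG} it annihilates the generating invariant monomials, so $A_i(a)\in\fg$ by Lemma~\ref{lem:division}. In the coordinates $(z,x)\mapsto\Psi_z(0)+D\Psi_z(0)x$ we thus have
\[
X_i'=A_i(z)x+O(|x|^2),
\]
where $A_1(z),\dots,A_p(z)$ is a basis of $\fg$ for all $z$ in a fixed ball.

\emph{Step 4: all orders.}
Expand in powers of $x$, with coefficients that are smooth functions of $z$ on this ball. Suppose that the $X_i'$ are resonant in degrees below $e\ge2$. Let $R_{i,w}$ be the part of $X_i'$ of degree $e$ and weight $w\ne0$, and put $w_i=w(A_i(z))$. The $w_i$ have no common zero. Commutativity gives $w_iR_{j,w}=w_jR_{i,w}$, so
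\[
R_{i,w}=w_iP_w,\qquad P_w:=\frac{\sum_j\overline{w_j}R_{j,w}}{\sum_j|w_j|^2}.
\]
Pulling back by the real map $\id+\sum_wP_w$ removes these terms. No shrinking of the ball is needed. By induction and Borel's lemma, we obtain smooth coordinates in which the Taylor series of the $X_i'$ along $S$ are resonant.

The same argument applies to the relations $X_i'b_{jl}=X_j'b_{il}$, and a substitution $t\mapsto t-u(y)$ makes the series of the $b_{il}$ resonant. The series of $F$ is resonant too, since a term of weight $w\neq0$ and lowest degree would be annihilated by multiplication by every $w_i$.

By \eqref{eq:dependent} and \eqref{eq:contract}, $(X_i'G)\,\omega$ is now flat along $S$ for each resonant polynomial $G$. As $\omega$ is nowhere flat near $0$, the function $X_i'G$ is flat along $S$. Apply Lemma~\ref{lem:division} to each homogeneous term of $X_i'$, with $z$ as a parameter. The quotients depend linearly on the term, hence smoothly on $z$. This gives \eqref{eq:equiv} with formal resonant coefficients. Write these as power series in finitely many real homogeneous invariant polynomials of $x$, and apply Borel's lemma in those variables. We obtain the required smooth $f_{ij}$.
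\end{proof}

\subsection{Return maps}

\begin{proof}[Proof of Proposition~\ref{prop:return}]
Work in linearizing coordinates $(t,y)$ and put $\varphi_\nu=y_\nu\circ\varphi$. By Proposition~\ref{prop:formal}, \eqref{eq:g} holds. In particular, $\fg$ contains every element of $\fd$ supported on inactive indices. So first integrals are independent of $t$ and of the inactive coordinates.

\emph{Step 1: $\varphi$ preserves the invariant monomials.}
Choose finitely many generators of $\cR$, including an element $\beta$ that is positive at every active index. Let $D$ be the vector with components $D_\alpha=y^\alpha\circ\varphi-y^\alpha$, where $\alpha$ runs over these generators. It is flat at $0$. Suppose that $\lambda=\max_{|v|\le s}|D(v)|$ is positive for all $s>0$, and let $s\to0$.

Let $\nu$ be active. On the subspace $\{y_\nu=0\}$ we have
\[
|D_\beta|=|\varphi_\nu|^e\,|J|,\qquad J=\prod_{\nu'\ne\nu,\bar\nu}\varphi_{\nu'}^{\beta_{\nu'}},
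\]
for some integer $e\geq1$. On this subspace $\varphi_\nu$ is flat at $0$ and $J$ is not. Let $\lambda_\nu$ be the maximum of $|\varphi_\nu|$ on its ball of radius $s$. Lemma~\ref{lem:size}(2) with $\varepsilon=1$ gives $\lambda_\nu^{e+1}\le2^e\lambda$. The Lipschitz constant of $\varphi_\nu-y_\nu$ on the ball of radius $s$ is $o(1)$. So there is $\kappa>0$ such that, on this ball,
\begin{equation}\label{eq:ratio}
|\varphi_\nu-y_\nu|\le\lambda^\kappa+o(1)|y_\nu|\qquad\text{for all active }\nu .
\end{equation}

Fix a small $\varepsilon\in(0,\kappa)$. In the exponents below, $C$ does not depend on $\varepsilon$ or $s$. Apply Lemma~\ref{lem:size}(2) to $h=D$ and $J=\omega\prod_\nu y_\nu$. We obtain a point $(t,y)$ at which $D\ne0$, while $|\omega|$ and all $|y_\nu|$ are at least a constant times $\lambda^\varepsilon$. By \eqref{eq:ratio}, at this point $\varphi_\nu=e^{\ell_\nu}y_\nu$ for active $\nu$, with $\ell\in\fd$ and $\ell=o(1)$.

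Fix a complement $\fc$ of $\fg$ in $\fd$, so that $\dim\fc=q$. Let $\ell'$ be the $\fc$-component of $\ell$. Invariance gives
\[
F(e^{\ell'}y)=F(y),\qquad D_\alpha=y^\alpha(e^{\alpha\cdot\ell'}-1).
\]
By \eqref{eq:g}, the functionals $\alpha$ have no common kernel in $\fc$. The second identity therefore yields $0<|\ell'|\le\lambda^{1-C\varepsilon}$.

Pull back $\omega(y)$ by the isomorphism $\fd\to V$, $\ell\mapsto\ell y$. The result is a $q$-form of norm at least $\lambda^{C\varepsilon}$ that has $\fg$ in its kernel. So the bounded linear map $\fc\to\R^q$, $\ell\mapsto dF_y(\ell y)$, has determinant of size at least $\lambda^{C\varepsilon}$. Taylor's formula now gives
\[
0=|F(e^{\ell'}y)-F(y)|\ge\lambda^{C\varepsilon}|\ell'|-O(|\ell'|^2).
\]
If $2C\varepsilon<1$, the right side is positive for small $s$. This contradiction proves that $D=0$ near $0$.

\emph{Step 2: division.}
Let $\nu$ be active and let $v$ be a point near $0$ with $y_\nu(v)=0$. In the ring of complex formal power series at $v$, the prime $y_\nu$ divides $y^\beta=\prod\varphi_{\nu'}^{\beta_{\nu'}}$. So it divides some $\varphi_{\nu'}$. Since $d\varphi$ is close to the identity, $\nu'=\nu$.

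It follows that $\varphi_\nu/y_\nu$ is smooth. For real $y_\nu$ this is Hadamard's lemma. Otherwise, expand $\varphi_\nu$ in $y_\nu,\overline{y_\nu}$ with a remainder of order $N$. The polynomial part is divisible by $y_\nu$, the remainder divided by $y_\nu$ is $C^{N-2}$, and $N$ is arbitrary.

Thus $\varphi_\nu=e^{\ell_\nu}y_\nu$ for active $\nu$, with $\ell_\nu$ smooth and $\ell_\nu(0)=0$. By Step~1, $\alpha\cdot\ell=0$ for $\alpha\in\cR$. By \eqref{eq:g}, $\varphi$ moves the active coordinates along $\fg$-orbits. Hence it preserves every first integral, including the $f_{ij}$ in \eqref{eq:equiv}. Consequently it preserves every $Y_j$.

If $\nu$ is inactive, this means that $\varphi$ commutes with the contractions of $y_\nu$, and also with its rotations when $y_\nu$ is not real. So $\varphi_\nu$ is $y_\nu$ times a smooth function of the other coordinates. Altogether
\[
\varphi(t,y)=(t+\ell_0,\,e^\ell y)
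\]
for a smooth map $(\ell_0,\ell)$ into $\R^k\times\fg$ that vanishes at $0$. This map is a first integral because $\varphi$ preserves the $Y_j$. It is flat wherever $\varphi-\id$ is, because $y_\nu$ is nowhere flat. Expressing it in the basis $(X_i)$ by means of $f^{-1}$ gives $\sigma$.
\end{proof}

\subsection{Proof of the linearization theorem}

We prove the ``only if'' part of Theorem~\ref{th:main} by induction on the corank $p$, for all $n$ and $q$ at once. If $p=0$, the $X_i$ can be rectified simultaneously. Let $p\ge1$ and use the coordinates of Proposition~\ref{prop:formal}. Put
\[
X_i^\circ=\sum_jf_{ij}Y_j .
\]
Since nothing depends on $t$, we may let $t$ range over $\TT^k=\R^k/\Z^k$.

Call a vector field $E$ \concept{admissible} if
\begin{equation}\label{eq:adm}
[X_i,E]=\sum_jg_{ij}X_j
\end{equation}
for some first integrals $g_{ij}$. Admissible fields map first integrals to first integrals and form a module over them. So admissibility is unchanged under geometric equivalence. Our goal is an admissible field that differs from $E^\circ=x\cdot\partial_x$ by a field flat along $\{x=0\}$. Note that
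\begin{equation}\label{eq:model}
[X_i^\circ,E^\circ]=\sum_jg^\circ_{ij}X_j^\circ,\qquad g^\circ=-(E^\circ f)f^{-1},
\end{equation}
where $g^\circ$ is annihilated by the $Y_j$ and vanishes on $\{x=0\}$.

\subsubsection*{The blow-up}
Give $V$ the norm $|y|^2=\sum|y_\nu|^2$, and let $\Sigma$ be the unit sphere of $V_1$. Substitute $x=r\theta$ and work in
\[
B=\TT^k\times V_0\times\R\times\Sigma\ni(t,z,r,\theta),
\]
near the compact set $B_0=\{z=0,\ r=0\}$. Let $H=\{r=0\}$, and write $\equiv$ for equality modulo objects that are flat along $H$. Vector fields tangent to $\{x=0\}$ lift smoothly to $B$, and we keep their names. Thus $X_i\equiv X_i^\circ$ and $E^\circ=r\partial_r$.

Both $H$ and $B_0$ are invariant. For $c$ in any bounded set, $\Phi^c$ is defined near $B_0$ and agrees to infinite order along $H$ with the corresponding map for the $X_i^\circ$.

Fix an inner product on $\fa$ and define $\mu\colon\Sigma\to\fa$ by $\langle\mu(\theta),Y\rangle=\langle Y\theta,\theta\rangle$. Put
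\[
K=\{(t,0,0,\theta):\mu(\theta)=0\},\qquad T=\TT^k\times\exp\ft .
\]
The set $K$ is compact, possibly empty, and invariant under the standard action of the torus $T$. At its points,
\begin{equation}\label{eq:K}
\langle\ell\theta,\theta\rangle=\sum_\nu|\theta_\nu|^2\ell_\nu=0\qquad\text{for all }\ell\in\fg .
\end{equation}

\begin{Lem}\label{lem:induct}
Each $b\in K$ is a nondegenerate point of corank less than $p$ for the lifted family. Hence the lifted family is geometrically linearizable at $b$.
\end{Lem}

\begin{proof}
Let $b=(t,0,0,\theta)$. Since $f(o)=I$, the combinations of the $X_i$ that vanish at $b$ correspond to the $Y\in\fg$ with $Y\theta\in\R\theta$. By \eqref{eq:K} this means $Y\theta=0$. These $Y$ form a proper subspace of $\fg$ because $\theta\notin V_0$.

The combination corresponding to $Y$ is $\equiv Y+\sum u_jY_j$ with $u_j(b)=0$. Modulo the span of the $X_i(b)$, its linear part is therefore that of $Y$. On $T_bB=\R^k\oplus V_0\oplus\R\oplus\theta^\perp$, the latter is $0\oplus0\oplus0\oplus Y|_{\theta^\perp}$. This endomorphism is semisimple, is nonzero if $Y\ne0$, and annihilates the $X_i(b)$. So $b$ is semisimple.

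A nonzero homogeneous polynomial on $V_1$ is nowhere flat on $\Sigma$. Hence substituting $x=r\theta$ in a nonzero formal series gives a nonzero formal series at $b$. The Jacobian of the substitution is a power of $r$ times a unit. So the pullback of $\omega$ is not flat at $b$. The last assertion is the induction hypothesis.
\end{proof}

\subsubsection*{Local solutions along $K$}

\begin{Lem}\label{lem:local}
The following hold near each $b\in K$.
\begin{enumerate}
\item If $X_ig\equiv0$ for all $i$, there is a first integral $g'\equiv g$.
\item There is an admissible field $E_b\equiv E^\circ$.
\item There is a first integral $\gamma$ that is nonnegative on $K$, vanishes at $b$, and has no zeros in $K$ outside the orbit $T\cdot b$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\theta^0$ be the $\Sigma$-component of $b$ and $I=\{\nu:\theta^0_\nu\ne0\}$ its support. By \eqref{eq:K}, the function
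\[
\rho=r\prod_{\nu\in I}|\theta_\nu/\theta^0_\nu|^{|\theta^0_\nu|^2}
\]
is annihilated by all the $Y_j$. It is a smooth defining function of $H$ near $b$, and $X_i\rho\equiv0$.

Take linearizing coordinates $(t',z',x')$ at $b$, with model fields $Y_j'$. Since $Y_j'\rho\equiv0$, the covector $d\rho(b)$ vanishes in the $t'$ and $x'$ directions. So $H$ is a graph $u=h$, where $u$ is one of the coordinates $z'$ and $h$ is a function of the remaining coordinates. The $Y_j'$ are tangent to $H$, do not depend on $u$, and annihilate $u$. Hence $Y_j'h=0$. Replacing $u$ by $u-h$ does not change the $Y_j'$, so we may assume $H=\{u=0\}$.

For (1), expand $g\sim\sum u^eg_e$ with $g_e$ independent of $u$. Each $g_e$ is annihilated by the $Y_j'$. So is a Borel sum $\sum\chi(u/\varepsilon_e)u^eg_e$, where $\chi$ is a cutoff function and $\varepsilon_e\to0$ fast enough.

For (2), \eqref{eq:model} implies that $[Y_i',E^\circ]\equiv\sum g_{ij}Y_j'$ for functions $g_{ij}$ as in (1). Expand $E^\circ$ and the $g_{ij}$ in powers of $u$. The relation holds exactly for the coefficients of each power. It therefore holds for Borel sums formed with the same cutoffs.

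For (3), let $x^\alpha$ run over finitely many generating invariant monomials on $V_1$, and apply (1) to the smooth function
\[
\sum_\alpha\big|(r\theta/\rho)^\alpha-(\theta^0)^\alpha\big|^2 .
\]
Suppose that it vanishes at a point of $K$ near $b$, and let $x$ be the value of $r\theta/\rho$ there. Then $x$ is close to $\theta^0$, and all invariant monomials agree at $x$ and $\theta^0$.

The annihilator of $\fg$ is a rational subspace, since $\cR$ spans it. By \eqref{eq:K} it contains the vector $(|x_\nu|^2)$. So some $\alpha\in\cR$ has the same support as $x$. Then $(\theta^0)^\alpha\neq0$, and $x$ has support exactly $I$. It also follows that the elements of $\cR$ supported in $I$ span the annihilator of $\fg$ in $\C^I$. They all annihilate the small vector $(\log(x_\nu/\theta^0_\nu))_{\nu\in I}$. Hence $x=e^{A+A'}\theta^0$ with $A\in\fa$ and $A'\in\ft$.

By \eqref{eq:K}, the convex function $s\mapsto|e^{sA}\theta^0|^2$ is critical at both $0$ and $1$. So $A\theta^0=0$, and $x\in(\exp\ft)\theta^0$. In particular $|x|=1$, so $\theta=x$, as required.
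\end{proof}

\subsubsection*{The torus action}

\begin{Lem}\label{lem:torus}
The torus $T$ acts on a neighborhood of $K$, with generators that are combinations of the $X_i$ with first integrals as coefficients. This action preserves the $X_i$ and agrees with the standard action to infinite order along $H$.
\end{Lem}

\begin{proof}
Let $\xi$ be an element of the Lie algebra of $T$ with $\exp\xi=1$. As a vector field, $\xi=\sum\tau_i^\circ X_i^\circ$ with coefficients annihilated by the $Y_j$. Near $b\in K$, choose a first integral $\tau'\equiv\tau^\circ$ by Lemma~\ref{lem:local}(1). The map $\varphi(v)=\Phi^{\tau'(v)}(v)$ preserves the $X_i$ and the $F_j$, and $\varphi\equiv\id$. By Lemma~\ref{lem:induct}, Proposition~\ref{prop:return} applies at $b$. With $\sigma$ as given there, $\tau=\tau'-\sigma$ is a first integral such that
\[
\tau\equiv\tau^\circ,\qquad\Phi^{\tau(v)}(v)=v .
\]

These conditions determine the germ of $\tau$ at each point of $K$. Indeed, in linearizing coordinates at that point, $\Phi^c$ with $c$ small and nonzero fixes no nearby point whose linear coordinates are all nonzero. So the local solutions patch together near $K$.

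The field $Z=\sum\tau_iX_i$ has a $1$-periodic flow, and $Z\equiv\xi$. Let $\xi$ run over a basis of the lattice $\ker\exp$. The resulting fields commute with each other and with the $X_i$, and they leave the compact set $K$ invariant. They generate the required action.
\end{proof}

\begin{Lem}\label{lem:glue}
There is an admissible field $E\equiv E^\circ$ on a neighborhood of $K$. Its coefficients in \eqref{eq:adm} satisfy $g\equiv g^\circ$.
\end{Lem}

\begin{proof}
Let $\Av$ denote averaging over the action of Lemma~\ref{lem:torus}. It commutes with Lie derivatives along the $X_i$, and it annihilates Lie derivatives along the generators of the action.

Fix $b\in K$ and let $e=\dim T\cdot b$. Choose generators $Z_1,\dots,Z_e$ that span the tangent space of this orbit at $b$. That space lies in the span of the $X_i(b)$. So we can choose $e$ of the coordinates $t'$ at $b$, say $\vartheta=(\vartheta_1,\dots,\vartheta_e)$, that restrict to local coordinates on the orbit. The functions $X_i\vartheta_l$ and $Z_a\vartheta_l$ are first integrals, and the matrix $(Z_a\vartheta_l)$ is invertible. Hence $X_i\vartheta=\sum_ac_{ia}Z_a\vartheta$ near $b$ for some first integrals $c_{ia}$.

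By Lemma~\ref{lem:local}(3), the restriction of $\gamma+|\vartheta|^2$ to $K$ is nonnegative and has an isolated zero at $b$. On a small ball around $b$, put $\psi_b=\chi(\gamma+|\vartheta|^2)$, where $\chi\ge0$ has very small support and $\chi(0)=1$. This function vanishes near the points of $K$ on the boundary of the ball. So it extends smoothly by zero to a neighborhood of $K$. It satisfies $X_i\psi_b=\sum_ac_{ia}Z_a\psi_b$.

For any first integral $u$ defined on the ball,
\[
X_i(\psi_bu)=\sum_aZ_a(c_{ia}\psi_bu),
\]
so $\Av(\psi_bu)$ is a first integral near $K$. Similarly,
\[
[X_i,\psi_bE_b]=\psi_b\Big([X_i,E_b]-\sum_ac_{ia}[Z_a,E_b]\Big)+\sum_a[Z_a,c_{ia}\psi_bE_b].
\]
The expression in parentheses is a combination of the $X_j$ with first integrals as coefficients, and the last sum has average zero. So $\Av(\psi_bE_b)$ is admissible. Moreover $\Av(\psi_bE_b)\equiv\Av(\psi_b)E^\circ$, since the standard action preserves $E^\circ$.

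Choose finitely many $b$ such that $\sum_b\Av(\psi_b)>0$ on $K$, and put
\[
E=\sum_b\Av(\psi_bE_b)\Big/\sum_b\Av(\psi_b).
\]
This field is admissible and $E\equiv E^\circ$. By \eqref{eq:model}, $\sum_j(g_{ij}-g_{ij}^\circ)X_j\equiv0$. The multivector $X_1\wedge\dots\wedge X_n\equiv(\det f)\,Y_1\wedge\dots\wedge Y_n$ is not flat at any point of $H$, because the $Y_j$ are analytic and independent on a dense set. Hence $g\equiv g^\circ$.
\end{proof}

\subsubsection*{Extension along trajectories}
Write $L_i$ for the Lie derivative along $X_i$.

\begin{Lem}\label{lem:extend}
Let $c_1,\dots,c_n$ be smooth functions, or smooth vector fields, near $B_0$. Assume that $L_ic_j=L_jc_i$, that $c_i\equiv0$, and that the $c_i$ vanish near $K$. Then there is a smooth $u\equiv0$ near $B_0$ that vanishes near $K$ and satisfies $L_iu=c_i$ for all $i$.
\end{Lem}

\begin{proof}
Let $U=\{|z|+|r|<\eta\}$ and $U'=U\cap\{|\mu|<\varepsilon\}$. Take $\varepsilon$ and $\eta$ so small that the $c_i$ vanish on $U'$, with $\varepsilon^2$ a regular value of $|\mu|^2$. Let $\chi(\theta)\ge0$ be smooth, equal to $0$ where $|\mu|\le\varepsilon/2$ and to $1$ where $|\mu|\ge\varepsilon$.

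Write $\mu(\theta)=\sum_j\mu_j(\theta)Y_j$. Define functions $a_i$ by $\sum_ia_if_{ij}=-\chi\mu_j$, and put $W=\sum_ia_iX_i$. An element $Y\in\fa$ acts by $\dot r=r\langle Y\theta,\theta\rangle$ and $\dot\theta=\frac12\nabla_\Sigma\langle Y\theta,\theta\rangle$. Therefore
\begin{gather*}
Wr=-\chi\, r\big(|\mu|^2+O(r)\big),\qquad Wz=\chi\,O(r^2),\\
W|\mu|^2=-\chi\Big(\tfrac14\big|\nabla_\Sigma|\mu|^2\big|^2+O(r)\Big).
\end{gather*}
After decreasing $\eta$, both $U$ and $U'$ are forward invariant under the flow $W^s$ of $W$. Moreover, for $v\in U$ and $s\ge0$,
\begin{equation}\label{eq:dichotomy}
W^s(v)\in U'\qquad\text{or}\qquad|r(W^s(v))|\le e^{-\varepsilon^2s/2}|r(v)| .
\end{equation}

The operator $\mathcal D=\sum a_iL_i$ satisfies $\mathcal D(gu)=(Wg)u+g\mathcal Du$ for functions $g$. So $\mathcal Du=0$ is a linear differential equation along the trajectories of $W$. Let $\Pi_s(v)$ be its solution operator from $v$ to $W^s(v)$, and define
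\[
u(v)=-\int_0^\infty\Pi_s(v)^{-1}\Big(\sum_ia_ic_i\Big)(W^s(v))\,ds .
\]
All coefficients are smooth on the compact closure of $U$. So each derivative of $W^s$ and of $\Pi_s^{-1}$ grows at most exponentially in $s$. By \eqref{eq:dichotomy} and flatness, each derivative of $\sum a_ic_i$ at $W^s(v)$ is $O(|r(v)|^Ne^{-N\varepsilon^2s/2})$ for every $N$. Hence $u$ is smooth, $u\equiv0$, $u=0$ on $U'$, and $\mathcal Du=\sum a_ic_i$.

Put $c_i'=c_i-L_iu$. Then $L_ic_j'=L_jc_i'$ and $\sum a_ic_i'=0$, so
\[
\mathcal Dc_j'=\sum_ia_iL_jc_i'=-\sum_i(X_ja_i)\,c_i' .
\]
This is a homogeneous linear equation along $W$ with bounded coefficients. Thus $|c'(v)|\le Ce^{Cs}|c'(W^s(v))|$. Since $c'\equiv0$ and $c'=0$ on $U'$, \eqref{eq:dichotomy} shows that the right side tends to $0$ as $s\to\infty$. So $c'=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Take $E$ and $g$ from Lemma~\ref{lem:glue}. Cutting off $E-E^\circ$ and $g-g^\circ$, we extend them to a neighborhood of $B_0$ without changing them near $K$, so that still $E\equiv E^\circ$ and $g\equiv g^\circ$. If $K$ is empty, take $E=E^\circ$ and $g=g^\circ$.

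For each $i,j$, apply Lemma~\ref{lem:extend} to the functions $c_l=X_lg_{ij}$ and subtract the solution from $g_{ij}$. The $g_{ij}$ are now first integrals near $B_0$, unchanged near $K$. The fields $c_i=[X_i,E]-\sum_jg_{ij}X_j$ then satisfy the hypotheses of Lemma~\ref{lem:extend}, by the Jacobi identity. Subtracting the solution from $E$, we obtain \eqref{eq:adm} near $B_0$.

Restrict to $r>0$. Since $E-E^\circ$ and $g-g^\circ$ are flat along $H$, they descend to smooth objects in the variables $(t,z,x)$ that are flat along $\{x=0\}$. By continuity, \eqref{eq:adm} holds near $\TT^k\times\{0\}$. Also $g=0$ on $\{x=0\}$.

We now use the linearization theorem for Euler-like fields \cite{blm}. It states that if a vector field vanishes on a submanifold and induces the identity on its normal bundle, then some tubular neighborhood identifies the field, near the submanifold, with the Euler field of that bundle. We may therefore assume that $E=x\cdot\partial_x$. This change of coordinates does not alter the linearizations of the $X_i$ along $\{x=0\}$, which are $\sum_jf_{ij}(z,0)Y_j$.

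Let $\kappa_s(t,z,x)=(t,z,sx)$. The fields $X_i^s=\kappa_s^*X_i$ extend smoothly to $s=0$, where they equal these linearizations. By \eqref{eq:adm},
\[
\partial_sX_i^s=-\sum_js^{-1}(g_{ij}\circ\kappa_s)\,X_j^s .
\]
The coefficients are smooth up to $s=0$ because $g$ vanishes on $\{x=0\}$. Let $C(s)$ solve $\partial_sC=-s^{-1}(g\circ\kappa_s)\,C$ with $C(0)=I$. Then
\[
X_i=\sum_j\tilde f_{ij}Y_j,\qquad\tilde f=C(1)f(z,0),
\]
and $\tilde f$ is smooth and invertible. So the $X_i$ and the $Y_j$ have the same first integrals. In particular, $g$ is annihilated by the $Y_j$. So is $g\circ\kappa_s$, since $\kappa_s$ preserves the $Y_j$. Hence $C(s)$ and $\tilde f$ are matrices of first integrals. This is \eqref{eq:equiv}, and the induction is complete.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{th:main} establishes Zung's smooth linearization conjecture for all types and ranks. Example~\ref{ex:flat} shows that the independence of the Taylor series of the first integrals cannot be weakened to independence almost everywhere. That hypothesis gives $\omega$ a finite order of vanishing, which replaces analytic continuation in Propositions~\ref{prop:formal} and~\ref{prop:return}. The rest of the proof uses only a torus action near a compact set and decay along trajectories away from it.

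The result is local at a point and concerns $C^\infty$ systems. We have not estimated the loss of derivatives in finite smoothness, nor treated neighborhoods of compact singular orbits, where one would expect a non-Hamiltonian counterpart of \cite{mirandazung}.

\end{document}
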